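\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=25mm,right=25mm,bottom=25mm,left=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Inn{\operatorname{Inn}}
\newcommand\diam{\operatorname{diam}}
\newcommand\fix{\operatorname{fix}}
\newcommand\cyc{\operatorname{cyc}}
\newcommand\Symgrp{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Saxl graphs with almost no common neighbours]{Saxl graphs with almost no common neighbours, for every base size and every simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
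The generalised Saxl graph of a finite permutation group joins two points when some base of minimum size contains both. Rizzoli and Thomas disproved the common neighbour conjectures for these graphs, using affine groups of characteristic two to reach every base size. We show that the conjectures fail for every possible socle factor, and that they can fail for almost every pair of vertices. For each $B\ge2$ and each finite simple group $T$, we construct primitive groups of base size $B$ and arbitrarily large degree $N$, with socle a power of $T$, in which a ball of radius two has at most $N^{1-\delta}$ vertices. This gives counterexamples at every base size of affine type in every characteristic, of product type and of twisted wreath type. For $B\ge3$ we prove that the diameter is exactly three. No computer calculations are used.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. Let $G\le\Symgrp(\Omega)$ be transitive and nonregular. A subset of $\Omega$ is a \emph{base} if only the identity fixes it pointwise, and the minimum size of a base is denoted by $b(G)$. The \emph{generalised Saxl graph} $\Sigma(G)$ has vertex set $\Omega$, and its edges are the pairs contained in a base of size $b(G)$. It was defined by Burness and Giudici \cite{BG} when $b(G)=2$, and by Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} in general. These authors proposed the following, in \cite[Conjecture~4.5]{BG} and \cite[Conjecture~1.2]{FHLR} respectively.

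\begin{conj}\label{cnc}
If $G$ is primitive and $b(G)\ge2$, then every pair of vertices of $\Sigma(G)$ has a common neighbour.
\end{conj}

The conjecture holds, for example, for almost simple groups with soluble point stabilisers \cite{BHs,FHLR}. However, Rizzoli and Thomas \cite[Theorem~1.2]{RT} recently showed that it is false at every base size $B\ge2$. For each $B$ they construct an infinite family of affine groups of characteristic $2$ and exhibit two nonadjacent vertices without a common neighbour. For $B=2$ they use computer calculations to obtain further families, of affine, product and twisted wreath type, whose socles are powers of $C_3$, $\operatorname{PSL}_2(11)$ and $A_5$. The first two of these have diameter three. For $B\ge3$ the affine groups of characteristic $2$ are the only earlier counterexamples that we know of, and their diameters are not determined in \cite{RT}.

The socle of a primitive group is a direct power of a simple group. Our main result says that every combination of this simple group and the base size occurs in a counterexample, and that having a common neighbour can be the exception. We use the five O'Nan--Scott types of \cite{LPS}.

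\begin{thm}\label{main}
Let $B\ge2$ and let $T$ be a finite simple group, abelian or not. There exist $\delta>0$ and primitive groups $G$ of arbitrarily large degree $N$, with $b(G)=B$ and socle a direct power of $T$, such that:
\begin{enumerate}
\item[(i)] every vertex of $\Sigma(G)$ is within distance two of at most $N^{1-\delta}$ vertices;
\item[(ii)] if $B\ge3$, then $\diam\Sigma(G)=3$.
\end{enumerate}
If $T$ is abelian, these groups are affine. If $T$ is nonabelian, there is such a family of twisted wreath type and also one of product type.
\end{thm}

By (i), the proportion of pairs of vertices having a common neighbour tends to zero. When $B\ge3$, almost all pairs are therefore at distance exactly three. Our product type examples for general $T$ are built from groups of diagonal type. For $T=\SL_2(2^{5f})$ with $f$ large, we also obtain examples built from an almost simple group. Finally, the proof of (ii) shows that the groups of \cite[Section~6]{RT} have diameter exactly three when $B\ge3$ and their field parameter is large (Corollary~\ref{rtcor}).

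Our starting point is an idea of Rizzoli and Thomas \cite[Proposition~2.6 and Lemma~6.3]{RT}. In a wreath product $L\wr S_r$ with $r$ as large as the base size allows, each edge has a prescribed multiset of coordinate orbitals, and this can rule out a common neighbour for two points that differ in one coordinate. At base size two, a bound as in (i) can also be deduced for their affine tower in characteristic $3$ \cite[Section~3]{RT}, by looking at its coordinates separately.

We add three ingredients. A count of derangements produces the required pair of points in $L$ from a lower bound on fixed point numbers (Section~\ref{sec:prelim}). A subgroup of index two in $S_r\wr C_m$ spreads the obstruction to almost all pairs without changing the base size (Section~\ref{sec:few}). An eigenvalue bound and Hall's marriage theorem give paths of length three (Section~\ref{sec:three}). Section~\ref{sec:simple} supplies a suitable $L$ for each $T$.

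Theorem~\ref{main} does not settle the two problems posed in \cite{RT}. It says nothing about groups of almost simple or diagonal type, for which Conjecture~\ref{cnc} is expected to hold at base size two \cite[Conjecture~1.3]{RT}. Nor does it decide whether a primitive base-two group can have a Saxl graph of diameter greater than three \cite[Question~1.4]{RT}. For our groups with $B=2$ we prove only that the diameter is at least three.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:three}, $L\le\Symgrp(\Delta)$ is a primitive nonregular group of degree $n$, with point stabiliser $H$ of order $h$. Thus $n\ge3$ and $h\ge2$. An \emph{orbital} is an $L$-orbit on $\Delta^2$, the diagonal included. For a permutation $g$, we write $\fix(g)$ for its number of fixed points and $\cyc(g)$ for its number of cycles, counting those of length one.

Let $r_k$ be the number of regular $L$-orbits on $\Delta^k$. Appending the $n$ points of $\Delta$ to a representative of a regular orbit gives $n$ distinct regular orbits, so
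\begin{equation}\label{eq:growth}
r_1=0,\qquad r_{k+1}\ge n\,r_k\quad(k\ge1).
\end{equation}

If $Q\le\Symgrp(I)$ is transitive, then $L\wr Q$ is primitive in its product action on $\Delta^I$ \cite[Lemma~2.7A]{DM}. A $k$-tuple of points of $\Delta^I$ has a \emph{column} in $\Delta^k$ for each $i\in I$, and we colour $i$ by the $L$-orbit of this column. A colouring of $I$ is \emph{distinguishing} if no nontrivial element of $Q$ preserves it. The following criterion is well known; see \cite{BC} and \cite[Section~6]{FHLR}.

\begin{lem}\label{basecrit}
A tuple of points of $\Delta^I$ has trivial stabiliser in $L\wr Q$ if and only if each of its columns lies in a regular $L$-orbit and the associated colouring is distinguishing.
\end{lem}

\begin{proof}
The element $(g_i)_{i\in I}\,\sigma$ fixes the tuple exactly when $g_i$ maps column $i$ to column $i^\sigma$ for every $i$. For a given $\sigma$, such elements $g_i$ exist if and only if $\sigma$ preserves the colouring. They are unique if and only if every column has trivial stabiliser.
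\end{proof}

Call two points $\alpha,\beta\in\Delta$ \emph{separated} if there is no $\gamma\in\Delta$ for which $(\gamma,\alpha)$ and $(\gamma,\beta)$ lie in the same orbital. Equivalently, every element of $L$ that maps $\alpha$ to $\beta$ is a derangement. This is a slightly stronger form of the hypothesis of \cite[Proposition~2.6]{RT}. We shall work with the conditions
\begin{align}
\fix(g)&>h &&\text{for all }g\in H,\tag{F1}\label{F1}\\
\fix(g)&\le n/h^2 &&\text{for all }g\in H\setminus\{1\}.\tag{F2}\label{F2}
\end{align}

\begin{lem}\label{fixlem}
The following hold.
\begin{enumerate}
\item[(i)] If \eqref{F1} holds, then $\Delta$ contains a separated pair.
\item[(ii)] If \eqref{F2} holds, then $n\ge h^2$, and for each $\alpha\in\Delta$ fewer than $n/h$ points $\gamma$ satisfy $L_\alpha\cap L_\gamma\ne1$.
\item[(iii)] If both conditions hold, then $r_2\ge2$.
\end{enumerate}
\end{lem}

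\begin{proof}
The number of elements of $L$ that fix at least one point is
\[
\sum_{\gamma\in\Delta}\ \sum_{g\in L_\gamma}\frac1{\fix(g)}=n\sum_{g\in H}\frac1{\fix(g)}.
\]
Under \eqref{F1} this is less than $n$. Hence, for fixed $\alpha$, one of the $n$ disjoint sets $\{g\in L\mid\alpha^g=\beta\}$ consists of derangements. This proves (i).

Under \eqref{F2}, each of the $h-1$ nontrivial elements of $L_\alpha$ fixes at least one and at most $n/h^2$ points, which gives (ii). If both conditions hold, then $n>h^3$, and (ii) gives $r_2>(1-1/h)n/h>h(h-1)\ge2$.
\end{proof}

\section{Infinite families with few common neighbours}\label{sec:few}

Fix $B\ge2$, assume that $r_2\ge2$, and put $r=r_B$. Then $r\ge2$ by \eqref{eq:growth}. For $m\ge3$, divide $I=\{1,\dots,r\}\times\{1,\dots,m\}$ into the $m$ \emph{blocks} $\{1,\dots,r\}\times\{j\}$. Let $C_m$ permute the blocks regularly, and define
\[
Q_m=\Bigl\{(\sigma_1,\dots,\sigma_m)\tau\in S_r\wr C_m\ \Bigm|\ \prod_{j=1}^m\operatorname{sgn}\sigma_j=1\Bigr\},
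\qquad G_m=L\wr Q_m.
\]
The group $Q_m$ is transitive on $I$, so $G_m$ is primitive on $\Delta^I$, of degree $N=n^{rm}$. A \emph{repeat} in a colouring of $I$ is an unordered pair of distinct elements with the same block and the same colour.

\begin{lem}\label{repeat}
A distinguishing colouring for $Q_m$ has at most one repeat. Every colouring with exactly one repeat is distinguishing.
\end{lem}

\begin{proof}
Two repeats give two distinct transpositions, whose product is a nontrivial element of $Q_m$ preserving the colouring. If there is exactly one repeat, then an element of $Q_m$ preserving the colouring fixes the block of that repeat, and so fixes all blocks. It is then the identity or the transposition of the repeat, and the latter is not in $Q_m$.
\end{proof}

\begin{lem}\label{basesize}
We have $b(G_m)=B$.
\end{lem}

\begin{proof}
By Lemmas~\ref{basecrit} and~\ref{repeat}, a base of size $k$ gives a colouring by regular $L$-orbits on $\Delta^k$ in which some block has $r$ distinct colours. So $r_k\ge r_B$, and \eqref{eq:growth} forces $k\ge B$. Conversely, the $r\ge2$ regular orbits on $\Delta^B$ suffice to colour $I$ with exactly one repeat. Choosing a column from each assigned orbit gives a $B$-tuple with trivial stabiliser.
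\end{proof}

An orbit on $\Delta^B$ \emph{lies over} the orbital that contains the first two entries of its members. Let $w(c)$ be the number of regular orbits lying over the orbital $c$, so that $\sum_c w(c)=r$. Call a pair $(x,y)\in\Delta^r\times\Delta^r$ \emph{balanced} if, for every orbital $c$, exactly $w(c)$ indices $i$ satisfy $(x_i,y_i)\in c$. For $x\in\Delta^I$, write $x^{(j)}\in\Delta^r$ for its restriction to the $j$th block.

\begin{lem}\label{edges}
Let $x,y\in\Delta^I$.
\begin{enumerate}
\item[(i)] If $x$ and $y$ are adjacent in $\Sigma(G_m)$, then $(x^{(j)},y^{(j)})$ is balanced for all but at most one $j$.
\item[(ii)] If $B\ge3$ and $(x^{(j)},y^{(j)})$ is balanced for every $j$, then $x$ and $y$ are adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), extend $(x,y)$ to an ordered base of size $B$. At most one block contains a repeat. On every other block, each of the $r$ regular orbits on $\Delta^B$ occurs exactly once as a colour, so that block is balanced.

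For (ii), colour each block bijectively by the regular orbits on $\Delta^B$, in such a way that the colour of $i$ lies over the orbital of $(x_i,y_i)$. This is possible because the block is balanced. There is a regular orbital $c$, and $w(c)=n^{B-2}\ge2$. We may therefore replace the colour of one index by another regular orbit over $c$, creating exactly one repeat. As $L$ is transitive on each orbital, each $(x_i,y_i)$ extends to a member of the orbit assigned to $i$. These columns form a $B$-tuple that starts with $x,y$ and has trivial stabiliser. Its entries are distinct by Lemma~\ref{basesize}.
\end{proof}

\begin{prop}\label{few}
Suppose that $\Delta$ contains a separated pair, and put $\delta=(2rn^r\log n)^{-1}$. For all sufficiently large $m$, every vertex of $\Sigma(G_m)$ is within distance two of at most $N^{1-\delta}$ vertices.
\end{prop}

\begin{proof}
Fix $x\in\Delta^I$. Say that the $j$th block is \emph{obstructed} for $y\in\Delta^I$ if $x^{(j)}$ and $y^{(j)}$ differ in exactly one coordinate $i$, and $x_i$ and $y_i$ are separated. Suppose that this is the case.

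The pair $(x^{(j)},y^{(j)})$ is not balanced. Indeed, the diagonal orbital $c_0$ occurs $r-1$ times in it, whereas $w(c_0)=r_{B-1}\le r/n<r-1$.

Next, there is no $z\in\Delta^I$ for which both $(z^{(j)},x^{(j)})$ and $(z^{(j)},y^{(j)})$ are balanced. Otherwise their two lists of coordinate orbitals would be equal as multisets and would agree away from $i$. They would then agree at $i$, placing $(z_i,x_i)$ and $(z_i,y_i)$ in the same orbital.

By Lemma~\ref{edges}(i), it follows that a neighbour of $x$ has at most one obstructed block, and that a vertex at distance two from $x$ has at most two.

Now choose $y$ uniformly at random. By transitivity, every point of $\Delta$ is separated from some point. So the blocks are obstructed independently, each with probability at least $n^{-r}$. The probability that at least $m-2$ blocks are unobstructed is at most
\[
\binom m2(1-n^{-r})^{m-2}\le m^2e^{-(m-2)/n^r}.
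\]
For large $m$ this is at most $e^{-m/(2n^r)}=N^{-\delta}$.
\end{proof}

\section{Paths of length three}\label{sec:three}

We keep the notation $B$, $r$ and $w$, and prove the following.

\begin{prop}\label{three}
There is an absolute constant $h_0$ with the following property. Suppose that $B\ge3$, that $h\ge h_0$ and that $L$ satisfies \eqref{F2}. Then for all $x,y\in\Delta^r$ there exist $u,v\in\Delta^r$ such that $(x,u)$, $(u,v)$ and $(v,y)$ are balanced.
\end{prop}

We shall distribute the orbitals of the first and third steps at random, and then find the middle step by Hall's theorem. Primitivity enters through the next lemma.

\begin{lem}\label{gap}
Let $S\subseteq\Delta^2$ be $L$-invariant, let $\sigma=|S|/n^2$, and let $\beta\in\Delta$. The proportion of pairs $(\xi,\eta)\in\Delta^2$ such that $(\xi,\eta^g)\in S$ for all $g\in L_\beta$ is at most $\sigma(1+\sigma)/2$.
\end{lem}

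\begin{proof}
Give $\mathbb C^\Delta$ the inner product defined by the uniform probability measure. For $\gamma\in\Delta$, let $P_\gamma=h^{-1}\sum_{g\in L_\gamma}g$ be the orthogonal projection onto the $L_\gamma$-invariant functions, and put $P=n^{-1}\sum_\gamma P_\gamma$. This is a central element of the group algebra, so it acts as a scalar on each irreducible submodule $W$. Taking traces shows that the scalar is $\dim C_W(H)/\dim W$.

Since $L$ is primitive and nonregular, it is generated by two point stabilisers. If $W$ is orthogonal to the constant functions, the fixed spaces in $W$ of these two stabilisers therefore intersect trivially. So the scalar is at most $1/2$.

Let $f_\xi$ be the indicator function of $\{\eta\mid(\xi,\eta)\in S\}$. Its mean and its squared norm both equal $\sigma$, so
\[
\langle Pf_\xi,f_\xi\rangle\le\sigma^2+\tfrac12(\sigma-\sigma^2)=\tfrac12\sigma(1+\sigma).
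\]
A pair as in the statement has $(P_\beta f_\xi)(\eta)=1$, so the required proportion is at most $n^{-1}\sum_\xi\|P_\beta f_\xi\|^2$. As $\|P_\beta f_\xi\|$ depends only on the orbital of $(\xi,\beta)$, this average is independent of $\beta$. Averaging it over $\beta$ shows that it equals $n^{-1}\sum_\xi\langle Pf_\xi,f_\xi\rangle$.
\end{proof}

We also need an inequality of Chatterjee \cite[Proposition~1.1]{Ch}. It states that if $a_{ij}\in[0,1]$ for $1\le i,j\le r$, if $\pi\in S_r$ is uniformly random, and if $Y=\sum_ia_{i\pi(i)}$, then
\begin{equation}\label{eq:ch}
\PP\bigl(|Y-\EE Y|\ge t\bigr)\le2\exp\Bigl(-\frac{t^2}{4\,\EE Y+2t}\Bigr)\qquad(t>0).
\end{equation}

\begin{lem}\label{conc}
Let $a_{ijk}\in[0,1]$, let $\pi,\pi'\in S_r$ be independent and uniformly random, and let $X=\sum_ia_{i\pi(i)\pi'(i)}$. If $\Lambda>0$ and $\Lambda\ge\EE X$, then
\[
\PP\bigl(|X-\EE X|\ge\Lambda/20\bigr)\le4e^{-\Lambda/7000}.
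\]
\end{lem}

\begin{proof}
Put $t=\Lambda/40$. First apply \eqref{eq:ch} to $Y=\EE(X\mid\pi)$. Then, for each $\pi$ with $|Y-\EE X|<t$, apply it to $X$ as a function of $\pi'$. In both applications the mean is at most $\Lambda+t$, and $t^2/(4\Lambda+6t)=\Lambda/6640$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
Take $h_0\ge100$. Let $\mathcal C$ be the set of orbitals, and define probability measures on $\mathcal C$ by $\mu(c)=|c|/n^2$ and $\nu(c)=w(c)/r$. A $B$-tuple has trivial stabiliser if its first and third entries form a base. Hence Lemma~\ref{fixlem}(ii) gives
\[
0.99\,\mu(c)\frac{n^B}{|L|}\le w(c)\le\mu(c)\frac{n^B}{|L|}\qquad(c\in\mathcal C).
\]
Summing over $c$, and using $|L|=nh\le n^{3/2}$, we obtain
\begin{equation}\label{eq:close}
0.99\,\mu\le\nu\le\mu/0.99,\qquad r\ge0.99\,n^{3/2}.
\end{equation}

For $1\le i\le r$ and $a,b\in\mathcal C$, let $\mathcal N_i(a,b)$ be the set of orbitals that contain a pair $(\xi,\eta)$ with $(x_i,\xi)\in a$ and $(\eta,y_i)\in b$. This set is nonempty. Let $c_1,\dots,c_r$ be a list in which each orbital $c$ appears $w(c)$ times. Choose $\pi,\pi'\in S_r$ independently and uniformly, and put $\mathcal N_i=\mathcal N_i(c_{\pi(i)},c_{\pi'(i)})$.

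It is enough to select one orbital from each $\mathcal N_i$ so that every $c$ is selected exactly $w(c)$ times. Indeed, we can then take $(u_i,v_i)$ in the selected orbital with $(x_i,u_i)\in c_{\pi(i)}$ and $(v_i,y_i)\in c_{\pi'(i)}$. By Hall's marriage theorem, such a selection exists provided that
\begin{equation}\label{eq:hall}
X_{\mathcal S}:=|\{i\mid\mathcal N_i\subseteq\mathcal S\}|\le r\,\nu(\mathcal S)
\end{equation}
for all $\mathcal S\subseteq\mathcal C$. This is clear for $\mathcal S=\varnothing$ and $\mathcal S=\mathcal C$. Fix any other $\mathcal S$, and put $\sigma=\mu(\mathcal S)$ and $\tau=1-\sigma$.

If $\xi,\eta\in\Delta$ are independent and uniform, then the orbitals $a$ of $(x_i,\xi)$ and $b$ of $(\eta,y_i)$ are independent with law $\mu$. If $\mathcal N_i(a,b)\subseteq\mathcal S$, then $(\xi,\eta^g)$ lies in a member of $\mathcal S$ for every $g\in L_{y_i}$. So Lemma~\ref{gap} gives
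\[
\PP\bigl(\mathcal N_i(a,b)\subseteq\mathcal S\bigr)\le\tfrac12\sigma(1+\sigma),\qquad
\PP\bigl(\mathcal N_i(a,b)\not\subseteq\mathcal S\bigr)\ge\tfrac12\tau(2+\sigma).
\]
The orbitals $c_{\pi(i)}$ and $c_{\pi'(i)}$ are independent with law $\nu$. By \eqref{eq:close}, passing from $\mu$ to $\nu$ multiplies each of these probabilities by a factor between $0.99^2$ and $0.99^{-2}$.

Suppose that $\sigma\le1/2$. Then $\EE X_{\mathcal S}\le0.99^{-2}\cdot\frac34\sigma r<0.8\,\sigma r$. Lemma~\ref{conc} with $\Lambda=\sigma r$ shows that
\[
X_{\mathcal S}<0.85\,\sigma r<r\,\nu(\mathcal S),
\]
except with probability at most $4e^{-\sigma r/7000}$.

Suppose that $\sigma>1/2$. Then $\EE(r-X_{\mathcal S})\ge0.99^2\cdot\frac54\tau r>1.2\,\tau r$. Lemma~\ref{conc}, applied to $r-X_{\mathcal S}$ with $\Lambda$ equal to its mean, shows that
\[
r-X_{\mathcal S}>1.14\,\tau r>r\,\nu(\mathcal C\setminus\mathcal S),
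\]
except with probability at most $4e^{-\tau r/7000}$.

Thus \eqref{eq:hall} fails for $\mathcal S$ with probability at most $4e^{-\min(\sigma,\tau)r/7000}$. Every orbital has $\mu(c)\ge1/n$, and there are at most $n$ orbitals. Let $j$ be the size of whichever of $\mathcal S$ and $\mathcal C\setminus\mathcal S$ has the smaller measure, taking $\mathcal S$ in case of a tie. Then $\min(\sigma,\tau)\ge j/n$, and at most $2n^j$ sets $\mathcal S$ give the value $j$. By \eqref{eq:close}, the probability that \eqref{eq:hall} fails for some $\mathcal S$ is at most
\[
8\sum_{j\ge1}\bigl(ne^{-\sqrt n/8000}\bigr)^j.
\]
Since $n\ge h^2$, this is less than $1$ when $h_0$ is large enough.
\end{proof}

\begin{cor}\label{diam}
Under the hypotheses of Proposition~\ref{three}, the graphs $\Sigma(G_m)$ and $\Sigma(L\wr S_r)$ have diameter at most three.
\end{cor}

\begin{proof}
Lemma~\ref{fixlem}(ii) gives $r_2\ge2$. For $G_m$, apply Proposition~\ref{three} to each block and use Lemma~\ref{edges}(ii). A colouring is distinguishing for $S_r$ exactly when it is injective. So Lemma~\ref{basecrit} and \eqref{eq:growth} show that $b(L\wr S_r)=B$, and that balanced pairs are edges of $\Sigma(L\wr S_r)$.
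\end{proof}

\begin{cor}\label{rtcor}
For all $B\ge3$ and all sufficiently large odd $d$, the group $G_{B,d}$ of \cite[Section~6]{RT} has a generalised Saxl graph of diameter exactly three.
\end{cor}

\begin{proof}
This group is $L\wr S_r$ with $r=r_B$, where $L$ is affine of degree $2^{q-1}$, $q=3^d$ and $h=q(q-1)/2$. The proof of \cite[Lemma~6.1]{RT} shows that a nontrivial element of $H$ fixes at most $2^{(q+2)/3}$ points. So \eqref{F2} holds for large $d$, and Corollary~\ref{diam} applies. The diameter is at least three by \cite[Theorem~6.4]{RT}.
\end{proof}

\section{Counterexamples for every simple group}\label{sec:simple}

It remains to find groups $L$ that satisfy \eqref{F1} and \eqref{F2}. We begin with two auxiliary actions. For an odd prime $q$, let $A_{(q)}=\F_q^2{:}\SL_2(q)$ act naturally on the $q^2$ points of the affine plane. This group is $2$-transitive, of order less than $q^5$.

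\begin{lem}\label{asl}
Every $g\in A_{(q)}$ satisfies $\cyc(g)\ge q/2$. If $g\ne1$, then $\cyc(g)\le(q^2+q)/2$.
\end{lem}

\begin{proof}
If the linear part of $g$ does not have $1$ as an eigenvalue, then $g$ fixes a point. It is then conjugate into $\SL_2(q)$, and so has order at most $2q$. Otherwise $g$ is represented by a unipotent $3\times3$ matrix, and its order divides $q$. In both cases every cycle has length at most $2q$, which gives the first claim. The second holds because a nontrivial affine map fixes at most $q$ points.
\end{proof}

Let $T$ be a nonabelian simple group and let $K\le S_k$ be primitive, where $k\ge3$. Write $D$ for the diagonal subgroup of $T^k$. The \emph{diagonal action} of $T\wr K$ is its action on the $|T|^{k-1}$ cosets of $D\times K$. This action is faithful and primitive, of diagonal type \cite[Theorem~4.5A]{DM}.

\begin{lem}\label{diag}
Let $g=(t,\dots,t)\pi\in D\times K$. In the diagonal action,
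\[
2^{\cyc(\pi)-1}\le\fix(g)\le|T|^{\cyc(\pi)}.
\]
If $\pi=1$ and $t\ne1$, then $\fix(g)\le(|T|/2)^{k-1}$.
\end{lem}

\begin{proof}
Identify the points with the cosets $Dx$, where $x\in T^k$. Then $g$ fixes $Dx$ if and only if there is $s\in T$ with $x_it=sx_{i^\pi}$ for all $i$. For each $s$, a solution $x$ is determined by one entry on each cycle of $\pi$. There are $|T|$ choices of $s$, and each coset contains $|T|$ tuples, so the upper bound follows.

The tuples that have $x_1=1$, have entries in $C_T(t)$ and are constant on the cycles of $\pi$ are solutions with $s=t$. They lie in distinct cosets, and $|C_T(t)|\ge2$, which gives the lower bound. If $\pi=1$, then normalising $x_1=1$ forces $s=t$, so $\fix(g)=|C_T(t)|^{k-1}$.
\end{proof}

\begin{prop}\label{seeds}
Each of the following classes contains primitive groups $L$ that satisfy \eqref{F1} and \eqref{F2} and have arbitrarily large $h$:
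\begin{enumerate}
\item[(i)] affine groups of any given characteristic $p$;
\item[(ii)] diagonal type groups whose socle is a minimal normal subgroup and is a power of any given nonabelian simple group $T$;
\item[(iii)] twisted wreath type groups whose socle is a power of any given nonabelian simple group $T$;
\item[(iv)] the simple groups $\SL_2(2^{5f})$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $q\ne p$ be an odd prime and let $H=A_{(q)}$. The permutation module $\F_p^{q^2}$ is the direct sum of the constants and the submodule $V$ of vectors with sum zero. Over an algebraic closure of $\F_p$, the restriction of $V$ to the translation subgroup is the sum of its nontrivial linear characters, each taken once. The group $\SL_2(q)$ permutes these characters transitively. So $V$ is faithful and irreducible, and $L=V{:}H$ is primitive of degree $n=p^{q^2-1}$.

An element $g\in H$ with $s$ cycles on the plane fixes $p^{s-1}$ vectors. By Lemma~\ref{asl},
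\[
\fix(g)\ge p^{q/2-1},\qquad \fix(g)/n\le p^{-(q^2-q)/2}\quad\text{if }g\ne1.
\]
As $h<q^5$, both conditions hold for large $q$.

(ii) Let $L=T\wr A_{(q)}$ in its diagonal action, so that $n=|T|^{q^2-1}$ and $h<|T|q^5$. For $g\in H$, Lemmas~\ref{asl} and~\ref{diag} give
\[
\fix(g)\ge2^{q/2-1},\qquad
\fix(g)/n\le\max\bigl\{|T|^{1-(q^2-q)/2},\ 2^{1-q^2}\bigr\}\quad\text{if }g\ne1.
\]
Again both conditions hold for large $q$.

(iii) Let $\ell$ be an odd prime, and let $H=T\wr C_\ell$ in its diagonal action of degree $k=|T|^{\ell-1}$. Let $\varphi$ be the projection of the point stabiliser $E=D\times C_\ell$ onto $D\cong\Inn(T)$. We use the following criterion \cite[Lemma~4.7A]{DM}: if $H$ is primitive with point stabiliser $E$, and the image of $\varphi$ contains $\Inn(T)$ but is not a quotient of $H$, then the twisted wreath product $L=T\operatorname{twr}_\varphi H$ is primitive with regular socle $T^k$. It applies here because every proper quotient of $H$ is cyclic. These groups $L$ also appear in \cite{CGM}.

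The group $L$ has point stabiliser $H$, and we may identify its $n=|T|^k$ points with the functions $f\colon H\to T$ such that $f(xe)=f(x)^{\varphi(e)}$ for all $x\in H$ and $e\in E$. The action of $H$ is given by $f^g(x)=f(gx)$.

Let $g\in H$ have $s$ cycles on the $k$ left cosets of $E$. Suppose that $xE$ lies in a cycle of length $j$. On the cosets in this cycle, a function fixed by $g$ is determined by the value $f(x)$, and this value may be any element of $T$ fixed by $\varphi(x^{-1}g^jx)$. An inner automorphism of $T$ fixes at least two elements, so in the action of $L$ we have
\[
2^s\le\fix(g)\le|T|^s.
\]
The order of $g$ is at most $\ell|T|$, so $s\ge k/(\ell|T|)$. If $g\ne1$, then by Lemma~\ref{diag} it fixes at most $\max\{|T|,k/2^{\ell-1}\}\le k/2$ cosets, so $s\le3k/4$. Hence
\[
\fix(g)\ge2^{k/(\ell|T|)},\qquad\fix(g)/n\le|T|^{-k/4}\quad\text{if }g\ne1.
\]
As $h=\ell|T|k$ and $k$ grows exponentially with $\ell$, both conditions hold for large $\ell$.

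(iv) Let $q=2^f\ge4$, and let $L=\SL_2(q^5)$ act on the cosets of $H=\SL_2(q)$, which is a maximal subgroup \cite[Table~8.1]{BHR}. Then $h<q^3$ and $n>q^{12}$. In any group $\SL_2(2^a)$, two nontrivial elements are conjugate if and only if they have the same trace, and their centralisers have order $2^a$ or $2^a\pm1$. For $1\ne g\in H$ we therefore have $g^L\cap H=g^H$, so $\fix(g)=|C_L(g)|/|C_H(g)|$. Thus
\[
h<\frac{q^5-1}{q+1}\le\fix(g)\le\frac{q^5+1}{q-1}<q^6<\frac n{h^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $L$ from Proposition~\ref{seeds}, with $h\ge h_0$ and with socle $S$ a power of $T$. By Lemma~\ref{fixlem}, we have $r_2\ge2$ and $\Delta$ contains a separated pair. The groups $G_m$ are primitive of degree $n^{rm}$, and they have base size $B$ by Lemma~\ref{basesize}. For large $m$, Proposition~\ref{few} gives (i), and in particular $\diam\Sigma(G_m)\ge3$. Corollary~\ref{diam} then gives (ii).

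If $L$ is affine, then $S^{rm}$ is a regular abelian normal subgroup of $G_m$, so $G_m$ is affine with socle $S^{rm}$. In the other cases, $L$ permutes the simple factors of $S$ transitively and $C_L(S)=1$. Then $S^{rm}$ is a minimal normal subgroup of $G_m$ with trivial centraliser, so it is the socle. If $L$ is of twisted wreath type, this socle is regular, and $G_m$ is also of twisted wreath type. If $L$ is of diagonal type or is simple, then $G_m=L\wr Q_m$ is of product type.
\end{proof}

\end{document}
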